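# Strings with complex density and prescribed spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which spectra can occur for the equation $-y''=\lambda\rho y$ when the density $\rho$ is complex. On the circle we give a complete answer. The Hill discriminants are exactly the entire functions of at most order $1/2$ and finite type that equal $2$ at the origin, and each is attained by a real-analytic density without zeros. So Weyl's upper bound is the only restriction on a discrete spectrum of a second order elliptic operator on the circle.

On an interval, every polynomial matrix with determinant $1$ and the correct value at $\lambda=0$ is the monodromy matrix of a smooth density. Every sequence of nonzero numbers with exponent of convergence less than $1/2$ is the Dirichlet spectrum of a continuous density, and the number $1/2$ cannot be increased. It follows that the integral operator with kernel $\varphi(\max\{x,y\})$, $\varphi\in C^1$, can have any sequence in $\ell^p$, $p<1/2$, as its sequence of eigenvalues, although its singular numbers are asymptotic to $cn^{-2}$ with $c>0$.

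**Contents**

1. Introduction
2. Preliminaries
3. Periodic strings
4. Strings without eigenvalues
5. From complex lengths to real lengths
6. Polynomial monodromy matrices
7. Order less than $1/2$
8. Constant modulus and prescribed spectra

References

## 1. Introduction

Let $\rho\in L^1(0,1)$ be a complex function. The *string* with density $\rho$ is the equation
$$-y''=\lambda\rho y.\tag{1.1}$$
Its *monodromy matrix* $M_\rho(\lambda)$ sends $(y(0),y'(0))$ to $(y(1),y'(1))$, and its *discriminant* is $\Delta_\rho=\operatorname{trace}M_\rho$. The matrix $M_\rho$ is entire in $\lambda$, and
$$\det M_\rho=1,\qquad M_\rho(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \|M_\rho(\lambda)\|\le Ce^{C|\lambda|^{1/2}}.\tag{1.2}$$
Hence the spectrum of a boundary value problem for (1.1) is either the whole plane or a sequence $\{\lambda_n\}$ such that
$$\#\{n:|\lambda_n|\le t\}=O(t^{1/2}),\qquad t\to\infty.\tag{1.3}$$
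Our question is whether there are any other restrictions.

For real densities there are many: the eigenvalues are real, different spectra interlace, and Weyl's law holds. The possible spectral data of real strings are described by Krein's theory [KK] and by its indefinite version [EK]. For the equation $-y''+qy=\lambda y$ with complex $q$, reality is lost but the asymptotics remain. The discriminants in that case were described by Tkachenko [T]. Inverse problems with piecewise constant complex weights were studied by Yurko [Y1, Y2].

Our starting point is the work of Aleksandrov, Janson, Peller and Rochberg [AJPR] on the integral operators $Q_\varphi$ with kernel $\varphi(\max\{x,y\})$. If $\varphi(x)=\int_x^1\rho$, the nonzero eigenvalues of $Q_\varphi$ are the reciprocals of the eigenvalues of (1.1) with $y(0)=y'(1)=0$. By [AJPR, Theorem 9.3], the singular numbers obey Weyl's law for every complex density:
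$$n^2s_n(Q_\varphi)\to\pi^{-2}\Bigl(\int_0^1|\rho|^{1/2}dx\Bigr)^2.\tag{1.4}$$
Thus $Q_\varphi$ lies in the Schatten class $\mathbf S_{1/2}$ only if $\rho=0$. Eigenvalues are treated in [AJPR] for real symbols. We shall see that for complex symbols they behave in an entirely different way.

In §3 we settle the question on the circle. Every entire function $\Delta$ with $\Delta(0)=2$ and $|\Delta(\lambda)|\le Ce^{C|\lambda|^{1/2}}$ is the discriminant of a real-analytic periodic density without zeros. Within a natural normal form the density is unique (Theorem 3.1). Consequently, a sequence is the spectrum of a second order elliptic operator on the circle if and only if it satisfies (1.3). It also follows that a sequence of nonzero numbers is contained in a Dirichlet spectrum if and only if it satisfies (1.3).

To prescribe a Dirichlet spectrum exactly we need a different method, which occupies §§4–8. Every polynomial matrix satisfying the first two conditions in (1.2) is the monodromy matrix of a density in $C_c^\infty(0,1)$ (Theorem 6.1). With a continuous density we obtain every finite product of elementary matrices with entire entries of order less than $1/2$, provided its value at $0$ is the one in (1.2) (Theorem 7.1). The density can be taken of constant modulus instead of continuous (Theorem 8.1). In particular, every sequence of nonzero complex numbers, possibly finite or empty, such that
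$$\sum|\lambda_n|^{-p}<\infty\quad\text{for some }p<1/2\tag{1.5}$$
is a Dirichlet spectrum, and its reciprocals are the nonzero eigenvalues of some $Q_\varphi$. By (1.3), the number $1/2$ cannot be increased. We have not been able to decide whether (1.5) can be replaced by (1.3) for these boundary conditions.

Some related phenomena are known. Friedland [F] proved that an $n\times n$ matrix with nonzero principal minors can be given any spectrum by multiplying it by a complex diagonal matrix. Our theorems are analogues of this for $-d^2/dx^2$. Seeley [S] found elliptic operators on the circle whose spectrum is empty or is the whole plane. Problems $-(Py')'=\lambda\rho y$ with finite spectrum occur when $1/P$ and $\rho$ vanish on alternate intervals [KWZ]; such problems are matrix problems in disguise.

The integral equation in §3 is a form of the Marchenko equation, as in the direct linearization of Fokas and Ablowitz [FA]. In §4 we use the familiar principle that coefficients with one-sided Fourier transform make perturbation series triangular; see [Ga, GU] and, in optics, [HAL]. A compactly supported density cannot have a one-sided Fourier transform. The new point is that the principle applies after a change of variable, which can be arranged to be real.

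The letters $c$ and $C$ stand for positive constants that may change from line to line.

## 2. Preliminaries

**Spectra.** The *Dirichlet spectrum* ($y(0)=y(1)=0$) is the zero sequence of $(M_\rho)_{12}$. The *mixed spectrum* ($y(0)=y'(1)=0$) is the zero sequence of $(M_\rho)_{22}$. The periodic and antiperiodic spectra are the zero sequences of $\Delta_\rho-2$ and $\Delta_\rho+2$. We always count zeros with their multiplicities, which are the algebraic multiplicities of the eigenvalues [N, §2].

If $\varphi(x)=\int_x^1\rho$ on $[0,1]$ and $\varphi=0$ on $(1,\infty)$, then Fubini's theorem gives
$$\langle Q_\varphi f,f\rangle=\int_0^1\rho(x)\Bigl|\int_0^xf\Bigr|^2dx.\tag{2.1}$$
So $Q_\varphi$ has the same nonzero eigenvalues, with multiplicities, as the integral operator with kernel $\min\{x,y\}\rho(y)$. These are the reciprocals of the points of the mixed spectrum. The Dirichlet spectrum corresponds in the same way to the compression of $Q_\varphi$ to the subspace $\{f:\int_0^1f=0\}$.

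**Entire functions.** Let $\mathcal E$ be the class of entire functions satisfying $|F(\lambda)|\le Ce^{C|\lambda|^{1/2}}$. A sequence of nonzero numbers is the zero sequence of some $F\in\mathcal E$ with $F(0)=1$ if and only if it satisfies (1.3). In that case $F=\prod(1-\lambda/\lambda_n)$, and $F$ has order less than $1/2$ if and only if (1.5) holds. See [L, Chapter I].

**Reduced monodromy.** Put
$$U(F)=\begin{pmatrix}1&F\\0&1\end{pmatrix}.$$
These matrices and their transposes are called *elementary*.

Extend $\rho$ by zero to $\mathbb R$, and let $\mathcal L$ be the space of polynomials in $x$ of degree at most $1$. A solution of (1.1) equals some $v\in\mathcal L$ to the left of the support of $\rho$. To the right of the support it equals another element of $\mathcal L$, which we denote by $R_\rho(\lambda)v$. In the basis $1,x$ we have
$$M_\rho=U(1)R_\rho.$$
The operator $R_\rho(\lambda)$ depends continuously on $\rho\in L^1(0,1)$. If $\rho_1$ is supported to the left of $\rho_2$, then $R_{\rho_1+\rho_2}=R_{\rho_2}R_{\rho_1}$.

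For $u\in\mathcal L$ define $E_uv=(uv'-u'v)u$. Then $E_u^2=0$, and every nilpotent operator on $\mathcal L$ has this form.

**Change of variable.** For complex functions $p,g\in L^1(\mathbb R)$ consider the system
$$\Psi'=\mathbf A\Psi,\qquad \mathbf A=\begin{pmatrix}0&p\\-\lambda g&0\end{pmatrix},\qquad\Psi(-\infty,\lambda)=I,$$
and put $T(p,g;\lambda)=\Psi(+\infty,\lambda)$. One may think of $p\,dt$ as a complex element of length and of $g\,dt$ as an element of mass.

Write $Vf(t)=\int_{-\infty}^tf$. For $n\ge1$, the coefficient of $(-\lambda)^n$ in an entry of $\Psi$ is an iterated integral in which $p$ and $g$ alternate. It has $n$ factors $g$. The number of factors $p$ is $n$ on the diagonal, $n+1$ in $\Psi_{12}$, and $n-1$ in $\Psi_{21}$.

**Lemma 2.1.** *Let $x(t)$ be an increasing $C^1$ diffeomorphism of $\mathbb R$ onto a bounded interval $\mathcal I$. Let $\rho$ vanish off $\mathcal I$, and let $u\in\mathcal L$ have no zeros in $\overline{\mathcal I}$. Put*
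$$p=x'/u(x)^2,\qquad g=\rho(x)u(x)^2x'.$$
*If $T(p,g;\lambda)=U(S(\lambda))$, then $R_\rho=I+(S-S(0))E_u$.*

**Proof.** If $y$ solves (1.1), then the vector $(y/u,\ uy'-u'y)$, as a function of $t$, solves the system. Suppose that $y=v\in\mathcal L$ to the left of $\mathcal I$. Compare $y$ with $v$, which is the corresponding solution for $\lambda=0$. At the right end of $\mathcal I$ the second components agree, and the first components differ by $(S(\lambda)-S(0))(uv'-u'v)$. So $y=v+(S(\lambda)-S(0))E_uv$ from there on. ∎

## 3. Periodic strings

Let $\mathcal R$ be the set of all series
$$r(z)=z+a_0+a_1z^{-1}+a_2z^{-2}+\cdots$$
that converge near infinity. If $|z_0|$ is large, then
$$\rho(x)=r(z_0e^{2\pi ix})\tag{3.1}$$
is a real-analytic periodic density without zeros. Its discriminant is the trace of the monodromy around infinity of the equation $4\pi^2(z\,d/dz)^2y=\lambda r(z)y$. So it does not depend on $z_0$, and we denote it by $\Delta_r$.

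**Theorem 3.1.** *The map $r\mapsto\Delta_r$ is a bijection of $\mathcal R$ onto $\{\Delta\in\mathcal E:\Delta(0)=2\}$. In particular, the following are equivalent:*

(i) *$\Delta$ is the discriminant of a density in $L^1(0,1)$;*

(ii) *$\Delta$ is the discriminant of a real-analytic periodic density without zeros;*

(iii) *$\Delta\in\mathcal E$ and $\Delta(0)=2$.*

We first solve a problem for the equation
$$\psi''(\zeta)=(\lambda+q(\zeta))\psi(\zeta),\tag{3.2}$$
where $q$ is even and holomorphic near infinity. The solutions are defined on the universal cover of the exterior of a disc. Since $q$ is even, the half-turn
$$(J_\lambda\psi)(\zeta)=\psi(e^{i\pi}\zeta)$$
acts on the space of solutions, and its trace is entire in $\lambda$. It reverses the sign of Wronskians, so $\det J_\lambda=-1$. By the Cayley–Hamilton theorem,
$$J_\lambda-J_\lambda^{-1}=(\operatorname{trace}J_\lambda)I.\tag{3.3}$$

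**Lemma 3.2.** *Let $\Delta\in\mathcal E$ and $\Delta(0)=2$. There is an even function $q(\zeta)=-\frac14\zeta^{-2}+O(\zeta^{-4})$, holomorphic near infinity, such that $\operatorname{trace}J_\lambda=i\Delta(\lambda)$ for all $\lambda$.*

**Proof.** *Step 1. An integral equation.* On $\mathcal H=L^2(\mathbb R_+,e^{-2t}dt)$ define
$$(\mathcal K_\varepsilon f)(\kappa)=\int_0^\infty\frac{\mu_\varepsilon(t)f(t)}{\kappa+t}\,dt,\qquad \mu_\varepsilon(t)=\frac1{2\pi}\Delta(\varepsilon t^2)e^{-2t}.$$
Since $\Delta\in\mathcal E$, we have $|\mu_\varepsilon(t)|\le Ce^{-3t/2}$ for small complex $\varepsilon$. The Carleman operator, with kernel $1/(\kappa+t)$, is bounded and positive on $L^2(\mathbb R_+)$. So $\mathcal K_\varepsilon$ is bounded from $\mathcal H$ to $L^2(\mathbb R_+)\subset\mathcal H$, and it is holomorphic in $\varepsilon$.

As $\mu_0=e^{-2t}/\pi$, the operator $\mathcal K_0$ is positive on $\mathcal H$. Hence $I+\mathcal K_\varepsilon$ is invertible for small $\varepsilon$. Put
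$$X_\varepsilon=(I+\mathcal K_\varepsilon)^{-1}1,\qquad h(\varepsilon)=\int_0^\infty\mu_\varepsilon X_\varepsilon\,dt.$$
Then $h$ is holomorphic near $0$, and $h(0)=\pi^{-1}\langle(I+\mathcal K_0)^{-1}1,1\rangle_{\mathcal H}>0$. The formula
$$X_\varepsilon(\kappa)=1-\int_0^\infty\frac{\mu_\varepsilon(t)X_\varepsilon(t)}{\kappa+t}\,dt\tag{3.4}$$
extends $X_\varepsilon(\kappa)$ to a jointly holomorphic function of small $\varepsilon$ and of $\kappa\notin(-\infty,0]$.

*Step 2. A differential equation.* For large real $\zeta$ and $k>0$ put $v(\zeta,k)=X_{\zeta^{-2}}(k\zeta)$. By scaling, $(I+K)v=1$, where
$$Kf(k)=\frac1{2\pi}\int_0^\infty\frac{\Delta(t^2)e^{-2\zeta t}f(t)}{k+t}\,dt.$$
Let $[f]$ denote the same integral without the denominator. Then
$$kKf=[f]-K(tf),\qquad [v]=\zeta^{-1}h(\zeta^{-2}).\tag{3.5}$$

Fix a large $\zeta_0$. For $\zeta$ near $\zeta_0$, the operator $K$ maps $L^2(e^{-2\zeta_0t}dt)$ to $L^2(\mathbb R_+)$ and depends analytically on $\zeta$. Also $I+K$ is invertible on the former space. So $v-1$ is an analytic function of $\zeta$ with values in $L^2(\mathbb R_+)$, and all the functions below belong to $L^2(e^{-2\zeta_0t}dt)$.

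Differentiating in $\zeta$, we get
$$(I+K)v'=2K(tv),\qquad (I+K)v''=4K(tv')-4K(t^2v).$$
Multiply the first identity by $k$ and use (3.5). This gives
$$(I+K)(kv')=2K(tv')-2K(t^2v)+2[tv]-[v'].$$
Therefore
$$(I+K)(v''-2kv')=2[v']-4[tv]=2\frac d{d\zeta}[v].$$
Denote the right side by $q(\zeta)$. It does not depend on $k$, so $v''-2kv'=qv$. By (3.5), $q$ extends to an even function holomorphic near infinity, and
$$q(\zeta)=-2h(0)\zeta^{-2}+O(\zeta^{-4}).$$

*Step 3. The half-turn.* For $k>0$ the function
$$\psi(\zeta)=e^{-k\zeta}X_{\zeta^{-2}}(k\zeta)$$
is holomorphic for large $|\zeta|$ with $|\arg\zeta|<\pi$. By Step 2 and analytic continuation, it solves (3.2) with $\lambda=k^2$. By (3.4), it is not identically zero when $k$ is large.

The numerator in (3.4) is jointly holomorphic in $(\varepsilon,t)$ near the positive $t$-axis. So the Cauchy integral has continuous boundary values on both sides of the negative axis, and for $\kappa>0$ the Plemelj formula gives
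$$X_\varepsilon(-\kappa+i0)-X_\varepsilon(-\kappa-i0)=2\pi i\,\mu_\varepsilon(\kappa)X_\varepsilon(\kappa).$$
Take $\zeta>0$, $\varepsilon=\zeta^{-2}$ and $\kappa=k\zeta$, and multiply by $e^{k\zeta}$. We obtain
$$\psi(e^{i\pi}\zeta)-\psi(e^{-i\pi}\zeta)=i\Delta(k^2)\psi(\zeta).$$
By (3.3), $\operatorname{trace}J_\lambda=i\Delta(\lambda)$ for large positive $\lambda$, and hence for all $\lambda$.

For $\lambda=0$, infinity is a regular singular point of (3.2). Its exponents are $\frac12\pm\nu$, where $\nu^2=\frac14-2h(0)<\frac14$. Thus $2i\cos\pi\nu=\operatorname{trace}J_0=2i$. This forces $\nu=0$, and so $2h(0)=\frac14$. ∎

**Proof of Theorem 3.1.** By (1.2), every discriminant satisfies (iii). Conversely, let $\Delta$ satisfy (iii), and take $q$ from Lemma 3.2. For $\lambda=0$, Frobenius' method gives a solution $\psi_0=\zeta^{1/2}(1+O(\zeta^{-2}))$ of (3.2). Here and below the $O$-terms are holomorphic functions of $\zeta^{-2}$. Put
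$$s=\int\psi_0^{-2}\,d\zeta=\log\zeta+O(\zeta^{-2}),\qquad z=\pi^2e^{2s}=\pi^2\zeta^2\bigl(1+O(\zeta^{-2})\bigr).$$
Near infinity $\zeta^{-2}$ is a holomorphic function of $1/z$. So $\pi^2\psi_0^4=r(z)$ for some $r\in\mathcal R$.

The substitution $y=\psi/\psi_0$ turns (3.2) into $d^2y/ds^2=\lambda\psi_0^4y$. With $s=s_0+\pi ix$ and $s_0$ large, this is (1.1) with a density of the form (3.1). The translation $x\mapsto x+1$ is the half-turn in $\zeta$, which multiplies $\psi_0$ by $i$. Hence $\Delta_r=i^{-1}\operatorname{trace}J_\lambda=\Delta$.

It remains to prove injectivity. The coefficient $d_n$ of $\lambda^n$ in $\Delta_\rho$ is given by a bounded symmetric $n$-linear form in $\rho$ that is invariant under translations. On exponentials this form vanishes unless the frequencies add up to zero. So for a density (3.1),
$$d_n=\gamma_na_{n-1}+P_n(a_0,\dots,a_{n-2}),\qquad n\ge1,$$
with universal constants $\gamma_n$ and polynomials $P_n$. If $\gamma_n$ were the first of these constants to vanish, then $d_n$ would be determined by $d_1,\dots,d_{n-1}$. That contradicts surjectivity. So all $\gamma_n$ are nonzero, and $\Delta_r$ determines $a_0,a_1,\dots$ in turn. ∎

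**Corollary 3.3.** *A sequence is the antiperiodic spectrum of a string if and only if it satisfies (1.3) and omits $0$. It is the periodic spectrum of a string if and only if it satisfies (1.3) and contains $0$. In both cases the density can be taken real-analytic, periodic and without zeros.*

**Proof.** Necessity follows from (1.2). For sufficiency, let $F\in\mathcal E$ have the given zeros. Apply Theorem 3.1 to $\Delta=4F/F(0)-2$ in the first case, and to $\Delta=2+F$ in the second. ∎

The antiperiodic problem is equivalent to the operator $-\rho^{-1}(d/dx+\pi i)^2$ on $\mathbb R/\mathbb Z$. Adding a constant to this operator, we see that *every sequence satisfying (1.3) is the spectrum of a second order elliptic operator on the circle with analytic coefficients.* Conversely, the characteristic determinant of any second order elliptic operator on the circle belongs to $\mathcal E$, so (1.3) is necessary.

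**Corollary 3.4.** *A sequence of nonzero numbers is contained, with multiplicities, in the Dirichlet spectrum of some string if and only if it satisfies (1.3). The density can be taken real-analytic and without zeros.*

**Proof.** Necessity again follows from (1.2). For sufficiency choose $\rho$ with $\Delta_\rho=2\prod(1-\lambda/\lambda_n)$. The monodromy matrix over two periods is $M_\rho^2=\Delta_\rho M_\rho-I$, whose upper right entry is divisible by $\Delta_\rho$. So the density $4\rho(2x)$ on $[0,1]$ has the required property. ∎

**Remark.** The nonzero eigenvalues of the matrix
$$\Bigl\{\frac{\hat\rho(m-n)}{(m+\frac12)(n+\frac12)}\Bigr\}_{m,n\in\mathbb Z}$$
are the numbers $4\pi^2/\lambda_n$, where $\{\lambda_n\}$ is the antiperiodic spectrum and $\hat\rho(n)$ are the Fourier coefficients of $\rho$. When $\hat\rho(0)=0$, these are the matrices of [AJPR, §14] with the columns reflected. By Corollary 3.3, as $\rho$ runs over $L^1$ the eigenvalue sequences, ordered by decreasing modulus, are exactly the sequences that are $O(n^{-2})$.

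## 4. Strings without eigenvalues

From now on $\hat f(\xi)=\int_{\mathbb R}f(t)e^{-i\xi t}dt$. For real $a$, let $H^1_a$ be the space of $f\in L^1(\mathbb R)$ with $\operatorname{supp}\hat f\subset[a,\infty)$. Thus $H^1_a=e^{iat}H^1$, where $H^1$ is the Hardy class of the upper half-plane.

**Lemma 4.1.** *If $f_j\in H^1_{a_j}$, then $f_nV(f_{n-1}\cdots V(f_2Vf_1))\in H^1_{a_1+\dots+a_n}$. In particular, the integral of this function vanishes when $a_1+\dots+a_n\ge0$.*

**Proof.** Let $f\in H^1_a$. The function $\int_{-\infty}^0f(z+\tau)\,d\tau$ is holomorphic for $\operatorname{Im}z>0$, is bounded by $e^{-a\operatorname{Im}z}\|f\|_1$, and has boundary values $Vf$. So $Vf\in e^{iat}H^\infty$, and the lemma follows by induction. ∎

**Lemma 4.2.** *Let $0<\delta\le1$, $p\in H^1_{-1}$ and $g\in H^1_{1+\delta}$. Then $T(p,g;\lambda)=U(S(p,g;\lambda))$, where $S$ is a polynomial of degree less than $1/\delta$. The polynomial $S-S(0)$ does not change if we add an element of $H^1_{-\delta}$ to $p$, or an element of $H^1_2$ to $g$.*

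**Proof.** Apply Lemma 4.1 to the coefficient of $\lambda^n$, $n\ge1$. The sum of the indices $a_j$ is $n\delta$ on the diagonal, $n\delta+1$ in $T_{21}$, and $n\delta-1$ in $T_{12}$. If at least one factor in $T_{12}$ is replaced by an added function, the sum becomes at least $(n-1)\delta\ge0$. ∎

By counting factors we also have, for $b\ne0$,
$$S(bp,\beta g/b;\lambda)=bS(p,g;\beta\lambda).\tag{4.1}$$

We shall often use the function
$$w(t)=\frac{t-\sin t}{t^3}=\frac14\int_{-1}^1(1-|\xi|)^2e^{i\xi t}\,d\xi.$$
It is positive and comparable to $(1+t^2)^{-1}$, and all its derivatives are $O(t^{-2})$. Moreover, $w\in H^1_{-1}$ and $\int w=\pi/2$.

**Example.** The map $x(t)=\frac2\pi Vw(t)$ takes $\mathbb R$ onto $(0,1)$. Let $f$ belong to the Hardy class $H^1$ of the disc, with $f(0)=0$, and define
$$\rho(x(t))=f(e^{3it}).\tag{4.2}$$
We have $\int w(t)|f(e^{3it})|\,dt\le C\|f\|_{L^1(\mathbb T)}$. So $\rho\in L^1(0,1)$, and approximating $f$ by polynomials shows that $w(t)f(e^{3it})\in H^1_2$. Lemma 4.2 with $\delta=1$ and Lemma 2.1 with $u=1$ give $R_\rho\equiv I$. Thus this string has the same monodromy matrix as the massless string. For $f(z)=z$ its density has modulus $1$.

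The example determines which ranges of values of $\rho$ guarantee eigenvalues. The first half of the next theorem is a standard consequence of Lidskii's theorem.

**Theorem 4.3.** *Let $\mathcal C$ be a union of rays issuing from the origin. If $\mathcal C$ lies in a closed half-plane, then the Dirichlet and mixed spectra of every nonzero $\mathcal C$-valued density are infinite. Otherwise there is a $\mathcal C$-valued density, nonzero almost everywhere, for which both spectra are empty.*

**Proof.** In the first case we may assume that $\operatorname{Im}\rho\ge0$. By (2.1) and (1.4), $Q_\varphi$ and its compression are dissipative trace class operators of infinite rank. For such an operator, the root vectors belonging to the nonzero eigenvalues span the closure of the range [GK, Theorem V.2.3]. So there are infinitely many of these eigenvalues.

In the second case, $0$ is an interior point of the convex hull of finitely many nonzero points of $\mathcal C$. The rays through them cut the plane into consecutive sectors of angles $\pi\alpha_j$, where $\alpha_j<1$ and $\sum\alpha_j=2$. Take distinct points $\zeta_j\in\mathbb T$ in cyclic order, and put
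$$f(z)=bz\prod_j(1-\bar\zeta_jz)^{-\alpha_j}.$$
This function is in $H^1$. Its argument is constant on each arc between the points $\zeta_j$, and jumps by $\pi\alpha_j$ at $\zeta_j$. For a suitable $b\in\mathbb T$ its boundary values therefore lie in $\mathcal C$. Now use (4.2). ∎

## 5. From complex lengths to real lengths

Lemma 4.2 allows $p$ to be complex, whereas a string needs a real increasing $x(t)$. We now use the freedom in that lemma to pass from the one to the other.

**Definition.** Let $L\ge1$. A pair of Schwartz functions $(p,g)$ is *$L$-admissible* if $\operatorname{supp}\hat p\subset[-1,0]$, $g\in H^1_{1+1/L}$, and
$$|p(t)|+|p'(t)|+|g(t)|\le C_0(1+t^2/L^2)^{-1}.$$
Here $C_0$ is an absolute constant, large enough for the pairs constructed in §§6–7.

For an admissible pair, $S(p,g;0)=\hat p(0)=0$.

**Lemma 5.1.** *Let $u\in\mathcal L$ have no zeros on a compact interval $\mathcal I$, and let $0<\gamma<1$. There are constants $c,C$, depending only on $u,\mathcal I,\gamma$, with the following property. Suppose that $(p,g)$ is $L$-admissible, $\beta\in\mathbb C$, $0<l\le cL^{-2\gamma}$, and $[x_0,x_0+Cl]\subset\mathcal I$. Then there is $\rho\in C^\infty(\mathbb R)$, supported in $[x_0,x_0+Cl]$, such that*
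$$R_\rho(\lambda)=I+\frac lL\,S(p,g;\beta\lambda)E_u,\qquad\|\rho\|_\infty\le C|\beta|\frac{L^2}{l^2}.$$

**Proof.** Let $\mathcal W$ be the space of functions $f$ on $\mathbb R$ with finite norm $\|f\|=\|(1+\tau^2)f\|_{C^\gamma}$. Here $C^\gamma$ is the Banach algebra of bounded Hölder functions. The space $\mathcal W$ is a module over $C^\gamma$, and $V$ maps $\mathcal W$ boundedly into $C^\gamma$.

Fix a Fourier multiplier $\Pi$ whose symbol is smooth, equals $1$ on $(-\infty,-1]$, and vanishes on $[0,\infty)$. Up to a multiple of the identity, $\Pi$ is a principal value convolution with $\phi(\tau)/\tau$, where $\phi$ is a Schwartz function. By Privalov's theorem and the rapid decay of $\phi$, the operator $\Pi$ is bounded on $\mathcal W$.

Put $u_0=u(x_0)$, $\varkappa=lu'/u_0$ and $P(\tau)=u_0^2p(L\tau)$. Let
$$f_0=C_1w+P+\bar P,$$
with $C_1$ so large that $f_0\ge2(1+\tau^2)^{-1}$. The function $(1+\tau^2)f_0$ is bounded by $C$, and its derivative by $CL$. Hence $\|f_0\|\le CL^\gamma$. Consider the following equation for a real function $f\in\mathcal W$:
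$$f=f_0+2\operatorname{Re}\Pi\Phi(f),\qquad\Phi(f)=f-\frac f{(1+\varkappa Vf)^2}.\tag{5.1}$$
When $|\varkappa|\,\|f\|$ is small, the power series of $\Phi$ gives
$$\|\Phi(f)\|\le C|\varkappa|\,\|f\|^2,\qquad\|D\Phi(f)\|\le C|\varkappa|\,\|f\|.$$
If $c$ is small, the right side of (5.1) is therefore a contraction of the ball $\|f-f_0\|\le1$ into itself. Its fixed point satisfies
$$(1+\tau^2)^{-1}\le f(\tau)\le C(1+\tau^2)^{-1}.\tag{5.2}$$

Equation (5.1) commutes with translations, and $h\mapsto f_0(\cdot+h)$ is a smooth curve in $\mathcal W$. By the implicit function theorem, $h\mapsto f(\cdot+h)$ is smooth near $h=0$. So all derivatives of $f$ belong to $\mathcal W$.

Define
$$x(t)=x_0+l\,(Vf)(t/L),\qquad p^\#(t)=\frac{f(t/L)}{u(x(t))^2}.$$
Since $u(x(L\tau))=u_0(1+\varkappa Vf(\tau))$, equation (5.1) gives
$$u_0^2\,(p^\#-p)(L\tau)=f-\Phi(f)-P=C_1w+\bar P+\overline{\Pi\Phi(f)}+(\Pi-I)\Phi(f).$$
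Each of the four terms on the right lies in $H^1_{-1}$. Thus $p^\#-p\in H^1_{-1/L}$. By Lemma 4.2 with $\delta=1/L$,
$$S(p^\#,g;\lambda)-S(p^\#,g;0)=S(p,g;\lambda).$$

Finally, let $\rho=0$ off $x(\mathbb R)$, and put
$$\rho(x(t))=\frac{\beta L^2}{l^2}\cdot\frac{g(t)}{u(x(t))^2f(t/L)}.\tag{5.3}$$
The pair associated with $\rho$ in Lemma 2.1 is $(\frac lLp^\#,\frac Ll\beta g)$. So the formula for $R_\rho$ follows from (4.1). The bounds on the support and the size of $\rho$ follow from (5.2).

Differentiation in $x$ is the operator $x'(t)^{-1}d/dt$. The function $1/x'$ and its derivatives grow at most polynomially, and $g$ is a Schwartz function. Hence all derivatives of $\rho$ tend to zero at the ends of $x(\mathbb R)$, and $\rho\in C^\infty(\mathbb R)$. ∎

## 6. Polynomial monodromy matrices

**Theorem 6.1.** *A polynomial matrix $M(\lambda)$ is the monodromy matrix of a string if and only if $\det M=1$ and $M(0)=U(1)$. The density can be taken in $C_c^\infty(0,1)$.*

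We need admissible pairs for which $S$ does not vanish. Fix a Schwartz function $\chi$ with $\hat\chi\ge0$, $\operatorname{supp}\hat\chi\subset[0,1]$ and $\chi(0)=1$. Let $m\ge1$ be an integer and let $L\ge30m$.

The Fourier transform of $\chi^{2m+1}$ is nonnegative, is supported in $[0,2m+1]$, and has integral $2\pi$. Choose a point $\xi_0$ at which it is at least $2\pi/(2m+1)$. Put
$$\delta=\frac{1-\xi_0/L}m,\qquad p(t)=e^{-it}\chi(t/L),\qquad g(t)=e^{i(1+\delta)t}\chi(t/L).\tag{6.1}$$
Then $0.9/m\le\delta\le1/m$, and $(p,g)$ is $L$-admissible. Write
$$S(p,g;\lambda)=\sum_n\sigma_n(-\lambda)^n,\qquad D=4m^2/L.$$

**Lemma 6.2.** *We have $\sigma_n=0$ for $|n-m|\ge D$, and $\sigma_m\ge1$.*

**Proof.** Put $z_0=1$, $y_n=V(pz_n)$ and $z_{n+1}=V(gy_n)$. Then $\sigma_n=\widehat{pz_n}(0)$.

If $n\ge m+D$, then $n\delta\ge(1+4m/L)(1-3m/L)\ge1$. So $\sigma_n=0$ by Lemma 4.2.

If $n\le m-D$, then
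$$n\delta+(2n+1)/L<1.\tag{6.2}$$
When $f$ is a Schwartz function and $0\notin\operatorname{supp}\hat f$, the function $Vf$ is a Schwartz function with the same Fourier support. By induction, the Fourier support of $pz_n$ lies in $[n\delta-1,\ n\delta-1+(2n+1)/L]$. This interval does not contain $0$, so $\sigma_n=0$.

We now claim that, for every $n$,
$$\widehat{pz_n}\ge\widehat{p^{n+1}g^n}\ge0\quad\text{on }(-\infty,0].$$
This is clear for $n=0$. Assume it for some $n$. On $(-\infty,0)$ we have
$$-i\hat y_n(\xi)=\widehat{pz_n}(\xi)/|\xi|\ge\widehat{pz_n}(\xi),$$
because $\widehat{pz_n}$ vanishes for $\xi<-1$. The values of $\widehat{gy_n}$ on $(-\infty,1]$ involve $\hat y_n$ only on $(-\infty,-\delta]$. Moreover, $\hat z_{n+1}(\xi)=-i\,\widehat{gy_n}(\xi)/\xi$ is supported in $[\delta,\infty)$. Since $\hat g\ge0$, it follows that $\hat z_{n+1}\ge\widehat{(pg)^{n+1}}$ on $(-\infty,1]$. Convolution with $\hat p$, which is nonnegative and supported in $[-1,0]$, completes the induction.

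For $n=m$ the claim gives
$$\sigma_m\ge\int e^{i(m\delta-1)t}\chi(t/L)^{2m+1}\,dt=L\,\widehat{\chi^{2m+1}}(\xi_0)\ge1.\qquad∎$$

**Proof of Theorem 6.1.** The conditions are necessary by (1.2). Assume that they hold. By the Euclidean algorithm, $U(-1)M$ is a product of elementary matrices with polynomial entries.

Split each factor as in $U(F)=U(F(0))U(F-F(0))$, and move the constant factors to the left. Their product is $U(-1)M(0)=I$. We obtain
$$U(-1)M=(I+F_kE_{u_k})\cdots(I+F_1E_{u_1}),\qquad F_j(0)=0,\quad u_j\ne0.\tag{6.3}$$
Choose disjoint compact intervals $\mathcal I_1,\dots,\mathcal I_k$ in $(0,1)$, ordered from left to right, on which no $u_j$ vanishes. It suffices to realize the $j$th factor as $R_\rho$ with $\rho$ supported in $\mathcal I_j$.

Since $E_u^2=0$, we have
$$(I+FE_u)(I+GE_u)=I+(F+G)E_u.\tag{6.4}$$
So it is enough to realize $I+b\lambda^mE_u$, $m\ge1$, on an arbitrarily short interval. Take the pair (6.1) with $L=30m^2$. Then $D<1$, and so $S(p,g;\lambda)=\sigma_m(-\lambda)^m$ with $\sigma_m\ne0$. Apply Lemma 5.1 with a small $l$ and a suitable $\beta$. ∎

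## 7. Order less than 1/2

**Theorem 7.1.** *Let $M$ be a finite product of elementary matrices whose entries are entire functions of order less than $1/2$. Suppose that $M(0)=U(1)$. Then $M=M_\rho$ for some continuous $\rho$ with compact support in $(0,1)$.*

Realizing the Taylor coefficients one at a time takes too much mass to reach this order. We shall realize all the coefficients with indices in $[N,2N)$ by only four pairs. This requires three lemmas.

**Lemma 7.2.** *Let $(p,g)$ be the pair (6.1), and let $S=S(p,g;\cdot)$. For each integer $j$ with $0.6m\le j\le m-D$ there is a Schwartz function $a_j$ such that*
$$\operatorname{supp}\hat a_j\subset[j\delta,\ j\delta+2j/L],\qquad\|a_j\|_\infty\le(CL/m)^{2m}.$$
*For every linear combination $\theta=\sum\tau_ja_j$,*
$$S(p+\theta p,\ g-\theta g;\lambda)=\Bigl(1+\sum\tau_j\lambda^{-j}\Bigr)S(\lambda).\tag{7.1}$$
*If $\|\theta\|_\infty\le1$, then this pair is $L$-admissible.*

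**Proof.** The computation is of the zero-curvature kind familiar from integrable systems. Let $\Sigma=\operatorname{diag}(1,-1)$, and expand
$$\Psi\Sigma\Psi^{-1}=\sum_{n\ge0}\lambda^n\begin{pmatrix}a_n&b_n\\c_n&-a_n\end{pmatrix}.\tag{7.2}$$
Thus $a_j$ is the coefficient of $\lambda^j$ in $\Psi_{11}\Psi_{22}+\Psi_{12}\Psi_{21}$. It is a sum of products of two iterated integrals which together contain $j$ factors $p$ and $j$ factors $g$. The statement on its Fourier support follows from (6.2), as in the proof of Lemma 6.2.

Since $|p|=|g|$, an iterated integral with $k$ factors is at most $\|p\|_1^k/k!$ in modulus. Hence
$$|a_j|\le\frac{(2\|p\|_1)^{2j}}{(2j)!}\le(CL/m)^{2m}.$$
Admissibility follows from (6.2) and Bernstein's inequality $\|\theta'\|_\infty\le\|\theta\|_\infty$.

Since $j\delta>1/2$, we have $\theta\in H^1_{1/2}$. By Lemma 4.1, all terms on the left of (7.1) that contain two or more factors $\theta$ vanish. So we need only compute the term linear in $\theta=a_j$.

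The derivative of the matrix (7.2) is its commutator with $\mathbf A$. In terms of coefficients, with $a_{-1}=b_{-1}=0$, this reads
$$a_n'=pc_n+gb_{n-1},\qquad b_n'=-2pa_n,\qquad c_n'=-2ga_{n-1}.$$
Put
$$G=\lambda^{-j}\begin{pmatrix}\sum_{n\le j}a_n\lambda^n&\sum_{n<j}b_n\lambda^n\\[2pt]\sum_{n\le j}c_n\lambda^n&-\sum_{n\le j}a_n\lambda^n\end{pmatrix}.$$
The recurrences give
$$G'-\mathbf AG+G\mathbf A=2a_j\begin{pmatrix}0&p\\\lambda g&0\end{pmatrix},$$
which is twice the variation of $\mathbf A$.

The matrix (7.2) equals $\Sigma$ at $-\infty$. At $+\infty$ it differs from $\Sigma$ only by the entry $-2S$ in the upper right corner. By Lemma 6.2, $S$ is divisible by $\lambda^j$. So $G(\pm\infty)=\lambda^{-j}\Sigma$. The variation of $T=U(S)$ is therefore
$$\frac12\,T\int_{\mathbb R}(\Psi^{-1}G\Psi)'\,dt=\frac12\lambda^{-j}(\Sigma T-T\Sigma)=\begin{pmatrix}0&\lambda^{-j}S\\0&0\end{pmatrix}.\qquad∎$$

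This lemma produces multiples of one polynomial. To produce arbitrary polynomials we use a Bézout identity with bounds.

**Lemma 7.3.** *Let $d\ge4$, and let $B$ be a polynomial of degree at most $d$ with $\max_{\mathbb T}|B|\ge1$. There are $\omega\in\mathbb T$, an integer $k$ with $0\le k\le d$, and polynomials $A_1,A_2$ of degree at most $d$, such that*
$$A_1(\lambda)B(\lambda)+A_2(\lambda)B(\omega\lambda)=\lambda^{2k},\qquad\max_{\mathbb T}|A_i|\le d^{Cd}.$$

**Proof.** Write
$$B(\lambda)=b\prod_{|\mu|\le1}(\lambda-\mu)\prod_{|\mu|>1}(1-\lambda/\mu),$$
and let $k$ be the number of factors in the first product. Then $|B|\le2^d|b|$ on $\mathbb T$, and so $|b|\ge2^{-d}$.

Put $\eta=d^{-2}$. Let $Z_1$ and $Z_2$ be the sets of nonzero zeros of $B(\lambda)$ and $B(\omega\lambda)$. Choose $\omega$ so that the arguments of the points of $Z_1$ differ by at least $2\eta$ from those of the points of $Z_2$. This excludes a set of $\omega$ of measure at most $4\eta d^2<2\pi$.

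Let $\Omega$ be the union of the open sectors of half-angle $\eta$ about the rays through $Z_1$. Its boundary consists of at most $2d$ rays. Let $\Gamma$ be the set of points of $\mathbb T$ whose arguments differ by at least $2\eta$ from all the arguments in $Z_1\cup Z_2$. The measure of $\Gamma$ is at least $2\pi-8/d>4$.

On $\partial\Omega\cup\Gamma$ we have $|\lambda-\mu|\ge\frac\eta2\max\{|\lambda|,|\mu|\}$ for all $\mu\in Z_1\cup Z_2$. So the rational function
$$f(\lambda)=\frac{\lambda^{2k}}{B(\lambda)B(\omega\lambda)}$$
is bounded there by $|b|^{-2}(2/\eta)^{2d}$. It is regular at $0$ and at $\infty$.

Fix $\lambda_0\in\Gamma$. Write $f=f_1+f_2$, where $f_i$ has poles only in $Z_i$ and $f_1(\lambda_0)=0$. For $\lambda\in\Gamma$ the residue theorem gives
$$|f_1(\lambda)|=\frac1{2\pi}\Bigl|\int_{\partial\Omega}\frac{(\lambda-\lambda_0)f(\zeta)}{(\zeta-\lambda)(\zeta-\lambda_0)}\,d\zeta\Bigr|\le|b|^{-2}d^{Cd}.$$
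A bound of the same form follows for $f_2=f-f_1$.

The functions $A_1=f_2B(\omega\,\cdot)$ and $A_2=f_1B$ are polynomials of degree at most $d$. They satisfy the required identity and are bounded by $d^{Cd}$ on $\Gamma$. The set $\Gamma$ contains $d+1$ points separated by arcs of length at least $1/d$. Lagrange interpolation at these points gives the bound on all of $\mathbb T$. ∎

**Lemma 7.4.** *Let $N$ be a sufficiently large integer, $m=8N$ and $L=4m\log m$. Let $P=\sum_{N\le n<2N}P_n\lambda^n$ satisfy $\sum|P_n|\le(\log N)^{-C_2N}$, where $C_2$ is a suitable absolute constant. Then there are four $L$-admissible pairs $(p_i,g_i)$ such that $\sum_iS(p_i,g_i;\lambda)=P(\lambda)$.*

**Proof.** Take the pair (6.1). Here $D=m/\log m$. Let $n_0$ be the least integer greater than $m-D$, and let $d=\lceil2D\rceil$. By Lemma 6.2, $S=\lambda^{n_0}B$, where $\deg B\le d$ and $\max_{\mathbb T}|B|\ge1$.

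Apply Lemma 7.3, and put $Q_i=\lambda^{-2k}A_iP$. Then
$$P(\lambda)=Q_1(\lambda)B(\lambda)+Q_2(\lambda)B(\omega\lambda).$$
The powers of $\lambda$ occurring in $Q_i$ lie in $[N-2d,\,2N+d]\subset[1,m/3]$. Since $d^{Cd}\le e^{Cm}$, the moduli of the coefficients of $Q_i$ add up to at most $e^{Cm}\sum|P_n|$.

For $1\le n\le m/3$, the index $j=n_0-n$ is allowed in Lemma 7.2, and $\lambda^{-j}S=\lambda^nB$. So that lemma gives a pair whose polynomial is $S+Q_1B$. The corresponding $\theta$ satisfies
$$\|\theta\|_\infty\le e^{Cm}(C\log m)^{2m}\sum|P_n|\le1$$
if $C_2$ is large, so this pair is admissible. By (4.1), the pair $(-p,-g)$ has polynomial $-S$. Together these two pairs give $Q_1B$.

Now repeat the construction with $Q_2(\bar\omega\lambda)$ in place of $Q_1(\lambda)$, and multiply the second members of both new pairs by $\omega$. By (4.1), these two pairs give $Q_2(\lambda)B(\omega\lambda)$. ∎

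**Proof of Theorem 7.1.** As before, we have a factorization (6.3), now with entire functions $F_j$ of order less than $1/2$. So it suffices to realize $I+FE_u$ by a continuous density supported in a given interval $\mathcal I$ on which $u$ has no zeros.

Write $F=\sum_{n\ge1}b_n\lambda^n$. Since the order of $F$ is less than $1/2$, there is $\varepsilon\in(0,1)$ such that $|b_n|\le n^{-(2+4\varepsilon)n}$ for large $n$. For $N=2^j$ take $L$ as in Lemma 7.4, and put
$$l=N^{-\varepsilon},\qquad\beta=N^{-2-3\varepsilon},\qquad P(\lambda)=\frac Ll\sum_{N\le n<2N}b_n\beta^{-n}\lambda^n.$$
The moduli of the coefficients of $P$ add up to at most $(L/l)N^{1-\varepsilon N}$. So Lemma 7.4 applies for large $N$.

With $\gamma=\varepsilon/3$ we have $lL^{2\gamma}\to0$. We may therefore apply Lemma 5.1 to the four pairs, on consecutive intervals. By (6.4), we obtain a smooth density $\rho_N$, supported in an interval of length $CN^{-\varepsilon}$, such that
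$$R_{\rho_N}=I+\Bigl(\sum_{N\le n<2N}b_n\lambda^n\Bigr)E_u,\qquad\|\rho_N\|_\infty\le CN^{-\varepsilon}\log^2N.$$
The position of this interval in $\mathcal I$ is at our disposal.

Choose $j_0$ so large that the intervals with $j\ge j_0$ fit one after another in the right half of $\mathcal I$. In the left half, realize the finitely many terms with $n<2^{j_0}$, as in the proof of Theorem 6.1. The sum $\rho$ of all these densities converges uniformly, so it is continuous. By (6.4) and the continuity of $\rho\mapsto R_\rho$, we have $R_\rho=I+FE_u$. ∎

## 8. Constant modulus and prescribed spectra

The densities just constructed have zeros. These are not responsible for the phenomenon.

**Theorem 8.1.** *Let $M$ be as in Theorem 7.1. For every sufficiently large $K$ there is a measurable density with $|\rho|=K$ almost everywhere on $(0,1)$ and $M_\rho=M$.*

**Proof.** We use the following theorem of Adamyan, Arov and Krein (see [G, Theorem IV.4.3]): if $\|\phi\|_\infty<1$, then $\phi+h$ is unimodular almost everywhere for some $h\in H^\infty$.

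Take the density $\rho$ constructed in Theorem 7.1, and let $K>\|\rho\|_\infty$. Each of its nonzero pieces has the form (5.3). That is, $\rho(x(t))=g(t)/\eta(t)$, where $|\eta|$ is comparable to $(1+t^2)^{-1}$. Let $O\in H^1$ be an outer function with $|O|=K|\eta|$. Apply the quoted theorem to $\phi=e^{-2it}g/O$, and replace $g$ by $g+e^{2it}Oh$.

The new piece has modulus $K$. The added function is in $H^1_2$, so by Lemma 4.2 the reduced monodromy of the piece does not change.

Up to a countable set, the rest of $(0,1)$ is a union of intervals on which $\rho=0$. On each of them we place a rescaled copy of (4.2), taking for $f$ the multiple of $z$ that gives modulus $K$. Its reduced monodromy is $I$.

If we make these changes one at a time, $M_\rho$ stays fixed and the densities converge in $L^1$. The limit has the required properties. ∎

**Corollary 8.2.** *Take two disjoint sequences of nonzero complex numbers, one finite and the other satisfying (1.5). In either order, they are the Dirichlet spectrum and the mixed spectrum of a string. The density can be taken continuous, or of constant modulus. If both sequences are finite, it can be taken in $C_c^\infty(0,1)$.*

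**Proof.** Let $F$ and $G$ be the canonical products for the desired Dirichlet and mixed spectra, with $F(0)=G(0)=1$. One of them is a polynomial. Dividing the other by it gives an entire quotient of order less than $1/2$ and a polynomial remainder coprime to the divisor.

Continuing with the Euclidean algorithm, we obtain a product $M$ of elementary matrices whose second column is $(F,G)^t$. Multiplication on the right by a constant lower triangular elementary matrix preserves this column. A suitable choice of it makes $M(0)=U(1)$. Now apply Theorem 7.1, 8.1 or 6.1. ∎

**Corollary 8.3.** *Let $\{\mu_n\}$ be a sequence of nonzero complex numbers, possibly finite or empty, that belongs to $\ell^p$ for some $p<1/2$. Then it is the sequence of nonzero eigenvalues of $Q_\varphi$ for some nonzero $\varphi\in C^1[0,\infty)$ supported in $[0,1]$. If the sequence is finite, $\varphi$ can be taken in $C^\infty$.*

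**Proof.** Apply Corollary 8.2 with mixed spectrum $\{1/\mu_n\}$ and empty Dirichlet spectrum, and put $\varphi(x)=\int_x^1\rho$. If the sequence is empty, use the factorization $I=(I+\lambda E_1)(I-\lambda E_1)$ in (6.3) to make sure that $\rho\ne0$. ∎

**Remark.** By (1.4), the singular numbers of every operator in Corollary 8.3 are asymptotic to $cn^{-2}$ with $c>0$. So the cut-off at $p=1/2$ found in [AJPR] has no counterpart for eigenvalues. The same is true of the finite rank theorem [AJPR, Theorem 12.2]: only step functions give operators $Q_\varphi$ of finite rank, but smooth symbols give every finite sequence of nonzero eigenvalues.
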